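\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[LDP for SGWE with rough noise]{Large Deviations for the $(1+1)$-dimensional Stochastic Geometric Wave Equation: Space-Time White Noise and Sharp Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave maps from $\R^{1+1}$ into an arbitrary compact Riemannian manifold under random forcing. For space-time white noise, we show that the solutions with mollified noise converge, globally in time and without renormalisation, and that the limit satisfies a large deviation principle in every H\"older space of exponent below $1/2$. For coloured noise, we prove well-posedness and a large deviation principle in $H^k_{\rm loc}\times H^{k-1}_{\rm loc}$ for every integer $k\ge1$. Here the condition on the spectral measure is optimal, and the diffusion coefficient may depend on the derivatives of the solution.
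\end{abstract}

\keywords{Large deviations, stochastic wave maps, space-time white noise, parallel transport}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth compact Riemannian manifold without boundary, isometrically embedded in $\R^n$ with second fundamental form $A$. This paper concerns the small noise behaviour of the stochastic geometric wave equation (SGWE)
\[
\mathbf D_t\partial_tu=\mathbf D_x\partial_xu+\sqrt\eps\,Y\dot W,\qquad \eps\in(0,1],
\]
whose extrinsic form is
\begin{equation}\label{sgwe}
\partial_{tt}u-\partial_{xx}u=A_u(\partial_tu,\partial_tu)-A_u(\partial_xu,\partial_xu)+\sqrt\eps\,Y\dot W,
\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0).
\end{equation}
The coefficient $Y$ is tangent to $M$, and $W$ is a spatially homogeneous Wiener process with spectral measure $\mu$.

Brze\'zniak and Ondrej\'at constructed unique global solutions in $H^2_{\rm loc}\times H^1_{\rm loc}$ \cite{BO07}, and weak solutions in the energy space \cite{BO11}. Brze\'zniak, Go{\l}dys, Ondrej\'at and Rana \cite{BGOR} proved a large deviation principle (LDP) in $H^2_{\rm loc}\times H^1_{\rm loc}$, assuming that $\int(1+\xi^2)^2\mu(d\xi)<\infty$ and that $Y$ depends on $u$ alone. They pointed to less regular noise as a further goal. Theirs is the only LDP for \eqref{sgwe} known to us, and we improve it in two directions.

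\begin{enumerate}
\item \emph{Space-time white noise.} Let $Y=Y(u)$. Solutions are now no smoother than Brownian paths, so the quadratic terms in \eqref{sgwe} have no classical meaning. We construct a global solution for all data of locally finite energy. For the data considered in \cite{BGOR}, we show that it is the limit of the solutions of \cite{BO07} as a mollification of the noise is removed (Theorem \ref{thm-white}). We prove the LDP in $C^\gamma_{\rm loc}$ for every $\gamma<1/2$ (Theorem \ref{ldp-white}).
\item \emph{Coloured noise.} For each integer $k\ge1$ we prove strong well-posedness and the LDP in $H^k_{\rm loc}\times H^{k-1}_{\rm loc}$, assuming $\int(1+\xi^2)^{k-1}\mu(d\xi)<\infty$ and allowing $Y$ to depend on $\partial_tu$ and $\partial_xu$ (Theorems \ref{thm-control} and \ref{ldp-sob}). The case $k=2$ contains the main theorem of \cite{BGOR}, and $k=1$ is the energy space.
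\end{enumerate}
Both the range of $\gamma$ and the condition on $\mu$ are sharp, see Remark \ref{sharp}. Infinite spectral measures other than that of white noise are not treated.

The work closest to our construction for white noise is that of Norris \cite{N95,N09}. He developed a two-parameter calculus for hyperbolic equations driven by a Brownian sheet, with data on two characteristics, and used it to construct manifold-valued sheets. The idea of closing the equation by adjoining the parallel transports in both null directions, together with two further line integrals, is his. Our system \eqref{sys} is a version of it for the Cauchy problem. What we add is the convergence of the solutions of the PDE \eqref{sgwe} to that system, and the LDP. The obstacle to convergence is that mollification destroys the martingale structure in the null directions. We recover this structure up to a small error, using only one-parameter It\^o calculus.

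For coloured noise we rely on the transport of $\partial_tu\pm\partial_xu$ along characteristics and on the null form of the nonlinearity. Both are familiar from the deterministic theory of Keel and Tao \cite{KT}, Zhou \cite{Zhou}, and Brze\'zniak, Jendrej and Rana \cite{BJR}. The last paper treats deterministic $L^1$ forcing and announces a stochastic sequel in $L^1$-based spaces, which to our knowledge has not appeared. Local solutions of low regularity were obtained in \cite{BR} for fractional noise with Hurst indices above $3/4$, and in \cite{BLS} for Brownian data without forcing. For LDPs for scalar wave equations without derivative nonlinearities, see \cite{LZ,OS}.

Sections \ref{sec-not} and \ref{sec-pre} fix the notation and the hypotheses. Section \ref{sec-skel} solves the skeleton equation together with its perturbation by coloured noise. Section \ref{sec-white} is devoted to white noise. The large deviation principles are stated and proved in Section \ref{sec-ldp}.

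\section{Notation}\label{sec-not}

\begin{itemize}
\item A point $z=(t,x)\in\R_+\times\R$ has null coordinates $a=(t+x)/2$ and $b=(t-x)/2$. The coordinates of $z'$ are $t',x',a',b'$. We write $X[a,b]=X(a+b,a-b)$. Thus $\partial_a=\partial_t+\partial_x$, $\partial_b=\partial_t-\partial_x$ and $dz=2\,da\,db$.
\item $\Delta(z)=\{z':t'\ge0,\ a'\le a,\ b'\le b\}$ is the backward light cone of $z$.
\item We put $p=\partial_au$ and $q=\partial_bu$. Their initial values are $p_0=v_0+u_0'$ and $q_0=v_0-u_0'$.
\item $\mathcal H^k$ is the set of $TM$-valued pairs in $H^k_{\rm loc}(\R;\R^n)\times H^{k-1}_{\rm loc}(\R;\R^n)$. Initial data are deterministic. We put $\mathcal X^k_T=C([0,T];H^k_{\rm loc}\times H^{k-1}_{\rm loc})$ and identify $u$ with $(u,\partial_tu)$.
\item $\mathcal C^\gamma$ is the closure of the smooth maps in $C^\gamma_{\rm loc}(\R_+\times\R;\R^n)$, and $[\,\cdot\,]_\gamma$ is the H\"older seminorm.
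\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, always with $2\le r<\infty$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{The Wiener process}
The process $W$ has $m$ independent components, each with covariance $(t\wedge t')\int e^{i\xi(x-x')}\mu(d\xi)$. Let $(e_i)$ be an orthonormal basis of its reproducing kernel space $H_\mu$, so that $W=\sum_ie_i\beta_i$ with independent Brownian motions $\beta_i$. For coloured noise we assume
\begin{equation}\label{mu}
\int_\R(1+\xi^2)^{k-1}\mu(d\xi)<\infty .
\end{equation}
Differentiating the covariance, we then get
\begin{equation}\label{basis}
\sum_i|\partial_x^je_i(x)|^2=m\int\xi^{2j}\mu(d\xi)<\infty,\qquad j<k,\quad x\in\R .
\end{equation}
In particular $H_\mu$ is continuously embedded in $C^{k-1}_b$.

For white noise $H_\mu=L^2(\R;\R^m)$, and we view $W$ as a random measure $W(dz)$. Besides the time filtration $(\mathcal F_t)$ we use the augmented filtrations $(\mathcal G_a)$ and $(\tilde{\mathcal G}_b)$, generated by $W$ on $\{a'\le a\}$ and on $\{b'\le b\}$ respectively. If $H$ is predictable for one of these three filtrations, the Burkholder--Davis--Gundy and Minkowski inequalities give, with $C$ independent of $r$,
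\begin{equation}\label{bdg}
\Big\|\int H(z)\,W(dz)\Big\|_r\le C\sqrt r\,\Big(\int\|H(z)\|_r^2\,dz\Big)^{1/2}.
\end{equation}
If $H$ is predictable for two of them, the two It\^o integrals agree, since both equal the Skorokhod integral.

\subsection{Extension of the nonlinear term}
For $u\in M$ let $\pi_u$ be the orthogonal projection onto $T_uM$, and put
\[
\Gamma_u(v)=A_u(\pi_uv,\pi_u\,\cdot\,)-A_u(\pi_uv,\pi_u\,\cdot\,)^{\top}.
\]
Extend $\Gamma$ to a smooth compactly supported one-form on $\R^n$ with values in the skew-symmetric matrices. For $M$-valued $u$, the quadratic term in \eqref{sgwe} is
\begin{equation}\label{null}
A_u(p,q)=\Gamma_u(q)p=\Gamma_u(p)q .
\end{equation}
We write $\mathcal R_u(v,w)=d\Gamma_u(v,w)-[\Gamma_u(v),\Gamma_u(w)]$ for the curvature. The parallel transports along the two families of characteristics are the orthogonal matrices defined by
\begin{equation}\label{frames}
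\partial_bE=\Gamma_u(q)E,\qquad \partial_aF=\Gamma_u(p)F,\qquad E=F=\Id\ \text{ at }t=0 .
\end{equation}

\subsection{Diffusion coefficient}
For coloured noise we assume that $Y=Y(u,p,q)$ belongs to $C^k(\R^{3n};\R^{n\times m})$, that its columns lie in $T_uM$ whenever $u\in M$ and $p,q\in T_uM$, and that
\begin{equation}\label{Y}
|Y|+|\partial_uY|\le C(1+|p|+|q|),\qquad |\partial_pY|+|\partial_qY|\le C .
\end{equation}
We call these hypotheses, together with \eqref{mu} and $(u_0,v_0)\in\mathcal H^k$, assumption $\mathbf{(A_k)}$.

For white noise we make assumption $\mathbf{(B)}$: $Y=Y(u)$ is smooth and compactly supported, its columns are tangent to $M$ along $M$, and $(u_0,v_0)\in\mathcal H^1$.

\section{Skeleton equation and coloured noise}\label{sec-skel}

Fix $T,L>0$ and $\eps\in[0,1]$, and consider
\begin{equation}\label{control}
\partial_{tt}u-\partial_{xx}u=A_u(p,q)+Y(u,p,q)(g+\sqrt\eps\,\dot W),\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0).
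\end{equation}
A solution is an adapted $M$-valued process with paths in $\mathcal X^1_T$ which satisfies \eqref{control} in the It\^o sense when tested against $C_c^\infty(\R)$. The case $\eps=0$ is the skeleton equation.

\begin{Theorem}\label{thm-control}
Assume one of the following:
\begin{itemize}
\item[(i)] $\mathbf{(A_k)}$ holds, and $g$ is predictable with $\int_0^T\|g\|^2_{H_\mu}dt\le L$;
\item[(ii)] $\mathbf{(B)}$ holds, $k=1$, $\eps=0$ and $\|g\|^2_{L^2((0,T)\times\R)}\le L$.
\end{itemize}
Then \eqref{control} has a pathwise unique solution $u^{\eps,g}$, and its paths lie in $\mathcal X^k_T$. Two solutions on the same stochastic basis agree on $\Delta(z)$ if their data, controls and noises agree there.
\end{Theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-control}}]
\emph{Step 1: characteristic form.} Put $P(t,x)=p(t,x-t)$, $Q(t,x)=q(t,x+t)$, $N=\Gamma_u(q)p$ and $G=Y(u,p,q)$. Test the equation against translates of a test function and apply the stochastic Fubini theorem. This shows that $P$ and $Q$ have versions such that, for almost every $x$ and all $t$,
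\begin{equation}\label{char}
\begin{aligned}
P(t,x)&=p_0(x)+\int_0^t\big(N\,ds+Gg\,ds+\sqrt\eps\,G\,dW\big)(s,x-s),\\
Q(t,x)&=q_0(x)+\int_0^t\big(N\,ds+Gg\,ds+\sqrt\eps\,G\,dW\big)(s,x+s).
\end{aligned}
\end{equation}
By \eqref{null}, \eqref{frames} and skew-symmetry, parallel transport removes $N$:
\begin{equation}\label{gauge}
(E^\top p)(t,x-t)=p_0(x)+\int_0^t\big(E^\top G\,(g\,ds+\sqrt\eps\,dW)\big)(s,x-s),
\end{equation}
and likewise for $F^\top q$. By Doob's inequality, \eqref{basis} and stopping, the functions $P^*=\sup_t|P|$ and $Q^*=\sup_t|Q|$ of any solution therefore lie in $L^2_{\rm loc}$ almost surely. Moreover,
\begin{equation}\label{u}
u(t,x)=u_0(x+t)+\int_0^tQ(s,x+t-2s)\,ds .
\end{equation}
This holds at every point, because the right side is continuous: substitute $x'=x+t-2s$ and use dominated convergence. The analogous formula with $P$ holds as well.

\emph{Step 2: estimates.} We first localise. Take a smooth nondecreasing function $\lambda$ which is the identity on a large interval and is constant near $\pm\infty$, and a cut-off $\chi$ supported in that interval. Replace the data by $(u_0\circ\lambda,\chi v_0)$ and $G$ by $\chi(x)Y(u,p,q)$. Then $p_0,q_0\in H^{k-1}(\R)$.

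We work in the Banach space of pairs $\bP=(P,Q)$ with $\partial_x^j\bP\in L^2(\R;C[0,T])$ for $j<k$. Given $\bP$, we define $u$ by \eqref{u}, and then $N$ and $G$ as above. Put
\[
|\bP|_{k,t}^2=\sum_{j<k}\int_\R\sup_{s\le t}|\partial_x^j\bP(s,x)|^2dx,\qquad
\langle N,G\rangle_{k,t}=\|N\|_{L^2(0,t;H^{k-1})}+\sup_{s\le t}\|G(s)\|_{H^{k-1}} .
\]
In case (ii) we measure $G$ in $L^\infty$ instead. Let $\mathbf J$ be the pair of integrals in \eqref{char}, started at time $t_0$. The Cauchy--Schwarz inequality, Doob's inequality for each $x$, and \eqref{basis} yield
\begin{equation}\label{lin}
\E|\mathbf J|^2_{k,t}\le C_L(t-t_0)\,\E\langle N,G\rangle^2_{k,t}.
\end{equation}

If $|\bP|_{k,t}\le R$ and $|\bP'|_{k,t}\le R$, then
\begin{equation}\label{lip}
\langle N-N',G-G'\rangle_{k,t}\le C_R|\bP-\bP'|_{k,t}.
\end{equation}
Indeed, by \eqref{u} the norm of $u-u'$ in $L^\infty\cap H^{k-1}$ is at most $C|\bP-\bP'|_{k,t}$. For $k\ge2$, \eqref{lip} follows because composition with a $C^k$ function is Lipschitz on bounded subsets of the algebra $H^{k-1}$. For $k=1$ it follows from \eqref{Y} and the bilinear estimate
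\begin{equation}\label{bil}
\int_0^t\!\!\int|p|^2|q|^2\,dx\,ds\le\int_0^t\!\!\int P^*(x+s)^2Q^*(x-s)^2\,dx\,ds\le\tfrac12\|P^*\|_{L^2}^2\|Q^*\|^2_{L^2},
\end{equation}
in which the suprema are taken over $[0,t]$.

If $\partial_xu=(p-q)/2$ and $2\le j\le k$, we also have
\begin{equation}\label{tame}
\langle N,G\rangle_{j,t}\le C\big(|\bP|_{j-1,t}\big)\,(1+|\bP|_{j,t}).
\end{equation}
For $j\ge3$ this is Moser's estimate, since $|\bP|_{j-1,t}$ controls $p$ and $q$ in $L^\infty$. For $j=2$ we use
\begin{align*}
|\partial_xN|&\le C\big(|\partial_xp||q|+|p||\partial_xq|+(|p|+|q|)|p||q|\big),\\
|\partial_xG|&\le C1_{\operatorname{supp}\chi}\big((1+|p|+|q|)^2+|\partial_xp|+|\partial_xq|\big),
\end{align*}
together with \eqref{bil} and $|p|+|q|\le C|\bP|_{2,t}$.

\emph{Step 3: the truncated system.} Multiply $N(s)$ and $G(s)$ in \eqref{char} by $\vartheta=\vartheta(|\bP|_{k,s}/R)$, where $\vartheta$ is Lipschitz, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then \eqref{lip} holds for all $\bP,\bP'$. To see this, label the pairs so that $\bP$ reaches the norm $2R$ first, write $\vartheta N-\vartheta'N'=\vartheta(N-N')+(\vartheta-\vartheta')N'$, and do the same for $G$.

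By \eqref{lin}, the contraction principle applies on successive time intervals of a fixed length and gives a unique adapted solution $\bP$. The same iteration shows that if $\bP'$ solves the truncated system with an extra adapted term $\mathbf e$ on the right, then
\begin{equation}\label{stab}
\E|\bP-\bP'|^2_{k,T}\le C_{R,L}\,\E|\mathbf e|^2_{k,T}.
\end{equation}
In the sense of distributions, $\partial_bu=q$ and $\partial_b(\partial_au-p)=\partial_aq-\partial_bp=0$. Since $\partial_au=q_0+2u_0'=p_0$ at $t=0$, we get $\partial_au=p$. Let $\tau_R$ be the first time at which $|\bP|_{k,t}\ge R$.

\emph{Step 4: the constraint.} Let $\Pi$ be the nearest point projection onto $M$ and $\nu(u)=u-\Pi(u)$. Stop at $\tau_R$, or earlier if $u$ leaves a small tubular neighbourhood of $M$. By the product rule along characteristics, $\nu(u)$, $p^\nu=\nu'(u)p$ and $q^\nu=\nu'(u)q$ satisfy \eqref{char} and \eqref{u} with zero data and with coefficients
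\[
N^\nu=\nu''(u)(p,q)+\nu'(u)N,\qquad G^\nu=\nu'(u)G .
\]
As functions of $(u,p,q)$, both vanish at $(\Pi u,\pi_{\Pi u}p,\pi_{\Pi u}q)$. Since $|p-\pi_{\Pi u}p|\le|p^\nu|+C|\nu(u)||p|$, and similarly for $q$, we obtain
\begin{align*}
|N^\nu|&\le C\big(|\nu(u)||p||q|+|p^\nu||q|+|p||q^\nu|\big),\\
|G^\nu|&\le C|\chi|\big(|\nu(u)|(1+|p|+|q|)+|p^\nu|+|q^\nu|\big).
\end{align*}
In case (ii), simply $|G^\nu|\le C|\nu(u)|$. Hence $\langle N^\nu,G^\nu\rangle_{1,t}\le C_R|\bP^\nu|_{1,t}$, and \eqref{lin} forces $\bP^\nu=0$. So $u\in M$ up to time $\tau_R$.

\emph{Step 5: non-explosion.} Now \eqref{gauge} holds up to $\tau_R$. With \eqref{Y} and the Gronwall Lemma it gives $\E|\bP|^2_{1,T\wedge\tau_R}\le C$, uniformly in $R,\eps,g$. Suppose that $|\bP|_{j-1,T\wedge\tau_R}$ is bounded in probability, uniformly in $R,\eps,g$. Stop when this norm reaches a large level and apply \eqref{lin} and \eqref{tame}. This gives the same property for $|\bP|_{j,T\wedge\tau_R}$. By induction,
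\begin{equation}\label{nonexp}
\lim_{R\to\infty}\sup_{\eps,g}\mathbb P(\tau_R<T)=0 .
\end{equation}
Thus the localised problem has a solution on $[0,T]$. When $\eps=0$ these bounds are deterministic, and a single $R$ serves for all $g$.

\emph{Step 6: uniqueness.} Take two solutions as in the last assertion of the theorem, and multiply their $p,q,N,G$ by $1_{\Delta(z)}$. The resulting norms $|\cdot|_{1,t}$ are finite by Step 1. Backward characteristics do not leave $\Delta(z)$, so \eqref{lin} and \eqref{lip} with $k=1$ remain valid for the restricted quantities. Hence the solutions agree on $\Delta(z)$ until one of the norms reaches $R$, and $R$ is arbitrary. The same argument shows that the localised solutions are consistent as $\lambda$ and $\chi$ vary, so they define a solution of \eqref{control}.
\end{proof}

\section{Space-time white noise}\label{sec-white}

In this section $W$ is white noise and $\mathbf{(B)}$ holds. We work on a cone $\Delta=\Delta(z_0)$ with arbitrary $a_0=b_0\in\mathbb N$. Constants may depend on $\Delta$ and on the data, but not on $\eps$ or on the parameter $\delta$ introduced below.

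\subsection{Formulation of the equation}
The unknown is $V=(U,K,\tilde K)$, where $U=(u,E,F)\in M\times O(n)^2$ and $K,\tilde K$ are linear maps from $\R^n$ to $\R^{n\times n}$. For a $C^1$ map $u$, the matrices $E,F$ are given by \eqref{frames}, and $K,\tilde K$ are given by
\begin{equation}\label{K}
\partial_bKw=E^\top\mathcal R_u(Ew,q)E,\qquad \partial_a\tilde Kw=F^\top\mathcal R_u(Fw,p)F,\qquad K=\tilde K=0\ \text{ at }t=0 .
\end{equation}
The reflection $x\mapsto-x$ exchanges $(a,p,E,K,\mathcal G)$ with $(b,q,F,\tilde K,\tilde{\mathcal G})$. Each formula below has a \emph{mirror image} under this exchange, which we mark with a tilde and use freely.

Put $\phi=E^\top p$, $\phi_0(a)=p_0(2a)$ and $y=y(U)=E^\top Y(u)$, with columns $y_1,\dots,y_m$. For $v\in\R^n$ and a linear map $\kappa:\R^n\to\R^{n\times n}$, define
\begin{align*}
f_*(U)v&=\big(Ev,\ \Gamma_u(Ev)F,\ F^\top\mathcal R_u(F\,\cdot\,,Ev)F\big),\\
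\Theta(U,\kappa)v&=\big(Ev,\ \Gamma_u(Ev)E+E\,(\kappa v),\ \Gamma_u(Ev)F\big).
\end{align*}
For $C^1$ maps we have $\partial_a(u,F,\tilde K)=f_*(U)\phi$. For a smooth function $f$ of $U$ with values in linear maps on $\R^n$, set
\begin{align*}
\mathcal S_f(U;\zeta)(z)&=\int_{-b}^af(U[a',b])\phi_0(a')\,da'+\frac12\int_{\Delta(z)}f(U[a',b])\,y(z')\,\zeta(dz'),\\
\mathcal D_f(V)(z)&=\frac18\sum_{l=1}^m\int_{\Delta(z)}\Big(Df(U[a',b])\,\Theta\big(U[a',b],K[a',b]-K(z')\big)y_l(z')\Big)y_l(z')\,dz'.
\end{align*}
We interpret \eqref{sgwe} as the system
\begin{equation}\label{sys}
\begin{aligned}
(u,F,\tilde K)(z)&=(u_0(x-t),\Id,0)+\mathcal S_{f_*}(U;\sqrt\eps\,W)(z)+\eps\,\mathcal D_{f_*}(V)(z),\\
(u,E,K)(z)&=(u_0(x+t),\Id,0)+\tilde{\mathcal S}_{\tilde f_*}(U;\sqrt\eps\,W)(z)+\eps\,\tilde{\mathcal D}_{\tilde f_*}(V)(z).
\end{aligned}
\end{equation}
A field $V$ with $U\in M\times O(n)^2$ is \emph{admissible} if it is continuous in mean square, its moments of every order are locally bounded, and $V[a,b]$ is $\mathcal G_a\cap\tilde{\mathcal G}_b$-measurable. For such fields the stochastic terms in \eqref{sys} are It\^o integrals for $(\mathcal G_a)$ and $(\tilde{\mathcal G}_b)$ respectively.

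This interpretation is justified by part (ii) of the next theorem. Take $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$, put $\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$, and let $W_\delta$ be the convolution of $W$ with $\eta_\delta$ in $x$. This noise satisfies \eqref{mu} for all $k$. Let $u^\eps_\delta$ be the solution of \eqref{sgwe} driven by $W_\delta$.

\begin{Theorem}\label{thm-white}
Let $0<\gamma<1/2$ and $2\le r<\infty$.
\begin{itemize}
\item[(i)] System \eqref{sys} has an admissible solution on $\R_+\times\R$, unique up to modification. Its first component $u^\eps$ has a version in $\mathcal C^\gamma$. As an element of $L^r(\Omega;C^\gamma(\Delta))$, it depends continuously on $(u_0,v_0)\in\mathcal H^1$.
\item[(ii)] If $(u_0,v_0)\in\mathcal H^2$, then $u^\eps_\delta\to u^\eps$ in $L^r(\Omega;C^\gamma(\Delta))$ as $\delta\to0$, for every choice of $\eta$.
\end{itemize}
\end{Theorem}

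In the setting of (ii), the It\^o isometry shows that $Y(u^\eps_\delta)\dot W_\delta$ converges to the It\^o--Walsh product $Y(u^\eps)\dot W$ against every test function. Hence the quadratic term in \eqref{sgwe} converges in the same sense, and no counterterm is needed.

\subsection{Stability}

\begin{Lemma}\label{lem-stab}
Let an admissible field $V$ satisfy \eqref{sys} on $\Delta$ up to an additive error whose $L^r$ norm is at most $\mathsf e_r$ at each point. Put $c_r=1+\sqrt{\eps r}+\mathsf e_r$. Then, with $C$ independent of $r$,
\begin{equation}\label{apriori}
\|K(z)\|_r+\|\tilde K(z)\|_r\le Cc_r,\qquad \|u(z)-u(z')\|_r\le Cc_r|z-z'|^{1/2}+4\mathsf e_r .
\end{equation}
Any sequence of such fields with $\mathsf e_r\to0$ for every $r$ converges to an admissible solution, in every $L^r(\Omega)$ and uniformly on $\Delta$. In particular, admissible solutions are unique.
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-stab}}]
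The stochastic integrands are bounded, and the integrand of $\mathcal D_{f_*}$ is affine in $K$ with bounded coefficients. So \eqref{bdg} and the Gronwall Lemma in the variable $t$ give the first bound. The second follows from the first equation when $b=b'$, and from the second equation when $a=a'$. In general we pass through the point with null coordinates $a\vee a'$, $b\vee b'$.

For convergence we use Yudovich's argument \cite{Yud}. Let $(V_i)$ be the sequence, and put
\[
d(t)=\limsup_{i,j\to\infty}\ \sup_{z'\in\Delta,\ t'\le t}\|V_i(z')-V_j(z')\|_2^2 .
\]
This function is bounded. All coefficients are Lipschitz, apart from the products of $K$ or $\tilde K$ with smooth functions of $U$. As $U$ is bounded, H\"older's inequality gives, for $r\ge4$ and any two points,
\[
\big\||K_i(z)|\,|U_i(z')-U_j(z')|\big\|_2\le C\|K_i(z)\|_r\,\|U_i(z')-U_j(z')\|_2^{1-2/r}.
\]
By \eqref{apriori} it follows that $d(t)\le Cr\int_0^td(s)^{1-2/r}ds$ for every $r\ge4$. If $d$ vanishes on $[0,t_1]$, this implies $d(t)\le(2C(t-t_1))^{r/2}$. Letting $r\to\infty$, we see that $d$ vanishes on $[0,t_1+1/(4C)]$. Hence $d\equiv0$.

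By interpolation the sequence converges in every $L^r$, and we can pass to the limit in \eqref{sys}. For uniqueness, apply this to a sequence alternating between two solutions.
\end{proof}

\subsection{The equation with mollified noise}
Let $(u_0,v_0)\in\mathcal H^2$ and $u=u^\eps_\delta$. By Theorem \ref{thm-control}, $u$ is $C^1$. Define $V$ by \eqref{frames} and \eqref{K}. The noise seen along the characteristic with coordinate $a$ is the Brownian motion
\[
B^a(t)=\int_{\{t'\le t\}}\eta_\delta(2a-2a')\,W(dz').
\]
Its covariations are
\begin{equation}\label{cov}
\langle B^a,B^{a_1}\rangle_t=t\,\varrho_\delta(2a-2a_1)\,\Id,\qquad \varrho_\delta=\eta_\delta*\eta_\delta(-\,\cdot\,).
\end{equation}
The function $\varrho_\delta$ is even, has integral one, is supported in $[-2\delta,2\delta]$ and is bounded by $C/\delta$. For a field $X$ adapted to $(\mathcal F_t)$, put
\[
I(X)[a,b]=\int_0^{a+b}X[a,s-a]\,dB^a(s).
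\]
By continuity, \eqref{gauge} holds almost surely on each given characteristic. It reads
\begin{equation}\label{phi}
\phi=\phi_0+\sqrt\eps\,I(y).
\end{equation}

We need the derivatives of $E$ and $\tilde K$ across their defining characteristics. First, put $\omega=E^\top(\partial_aE-\Gamma_u(p)E)$. Then
\begin{equation}\label{omega}
\partial_b\omega=E^\top\mathcal R_u(p,q)E=(\partial_bK)\phi,\qquad \omega|_{t=0}=-2\Gamma_{u_0}(u_0')=:\omega_0 .
\end{equation}
Second, $\tilde K$ is the integral along the path $w=(u,F)$ of the one-form $\beta=F^\top\mathcal R_u(F\,\cdot\,,du)F$. Therefore
\begin{equation}\label{stokes}
\partial_b\tilde K[a,b]=\beta(\partial_bw)[a,b]+\beta(\partial_aw-\partial_bw)[-b,b]+\int_{-b}^ad\beta(\partial_bw,\partial_aw)[a_1,b]\,da_1 .
\end{equation}
For smooth $\R^n$-valued $u$, both identities follow by differentiation. They involve only first derivatives of $u$, so by approximation they hold for $u\in C^1$, and they show that $V\in C^1$.

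Integrating \eqref{omega} by parts with the help of \eqref{phi}, we get
\[
\omega=\omega_0+K\phi_0+\sqrt\eps\,\big(K\,I(y)-I(Ky)\big),
\]
where $\omega_0$ is evaluated at $x=2a$. Consequently
\begin{equation}\label{dU}
\partial_aU=\Xi_0+\sqrt\eps\,\Xi\,I(Z),\qquad Z=(y,Ky),\qquad |\Xi_0|\le C(1+|K|).
\end{equation}
Here $\Xi$ is a smooth function of $(U,K)$, affine in $K$, and the columns $Z_l=(y_l,Ky_l)$ satisfy
\begin{equation}\label{Xi}
\Xi(z)Z_l(z')=\Theta\big(U(z),K(z)-K(z')\big)y_l(z').
\end{equation}

Since $y$ is bounded, \eqref{phi}, \eqref{omega} and \eqref{stokes} give in turn the crude bounds
\begin{equation}\label{crude}
\|\nabla u(z)\|_r\le C_r\delta^{-1/2},\qquad\|\omega(z)\|_r\le C_r\delta^{-1},\qquad\|\nabla V(z)\|_r\le C_r\delta^{-3/2}.
\end{equation}

Call a field \emph{local} if it is deterministic at $t=0$ and its value at $z$ is measurable for each of $\mathcal F_t$, $\mathcal G_{a+\delta/2}$ and $\tilde{\mathcal G}_{b+\delta/2}$. Resampling $W$ on $\{a'>a+\delta/2\}$ does not change $W_\delta$ on $\Delta(z)$, so by Theorem \ref{thm-control} it does not change $u$ there. The same holds with $b$ in place of $a$. Thus any field whose value at $z$ is a function of $u|_{\Delta(z)}$ is local. This includes $V$ and $\nabla V$. It follows that the delayed field
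\[
\hat V(t,x)=V((t-\delta)_+,x)
\]
is admissible. We shall show that it almost solves \eqref{sys}.

\subsection{Estimates under a bound on $K$ and $\tilde K$}
For $\Lambda\ge1$, let $\Omega_z$ be the event that $|K|+|\tilde K|\le\Lambda$ on $\Delta(z)$. Its indicator is a local field, and $\Omega_z\subset\Omega_{z'}$ for $z'\in\Delta(z)$. We write $X=O(\delta^\alpha)$ if there is an exponent $J$ such that, for every $r$,
\[
\sup_{z\in\Delta}\|1_{\Omega_z}X(z)\|_r\le C_r\Lambda^J\delta^\alpha\qquad\text{for all }\delta\in(0,1],\ \Lambda\ge1 .
\]
By H\"older's inequality, orders add under multiplication.

Stochastic integrals agree on any event on which their integrands agree. So on $\Omega_z$ we may multiply each factor of an integrand that is evaluated at a point $z'\in\Delta(z)$ by $1_{\Omega_{z'}}$. We call this \emph{inserting indicators}; it preserves locality. For instance, it gives
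\begin{equation}\label{ruleI}
X=O(\delta^\alpha)\ \Longrightarrow\ I(X)=O(\delta^{\alpha-1/2})
\end{equation}
for every $(\mathcal F_t)$-adapted $X$. We also use the shifts
\[
X^\circ[a,b]=X[(a-\delta)\vee(-b),b],\qquad X^\bullet[a,b]=X[(a-2\delta)\vee(-b),b].
\]
If $X$ is local with bounded second moments, the stochastic Fubini theorem gives
\begin{equation}\label{fubini}
\begin{gathered}
\int_{-b}^a\big(X^\circ I(y^\circ)\big)[a_1,b]\,da_1=\int H(z')\,W(dz'),\\
H(z')=\int_{-b}^a\eta_\delta(2a_1-2a')\,1_{\{t'\le a_1+b\}}\,X^\circ[a_1,b]\,y^\circ[a_1,t'-a_1]\,da_1 .
\end{gathered}
\end{equation}
Only values $a_1\le a'+\delta/2$ contribute, so $H(z')$ is $\mathcal G_{a'}$-measurable. Hence \eqref{bdg} applies to this integral.

\begin{Lemma}\label{lem-grad}
We have $\nabla V=O(\delta^{-1/2})$. If $z_1,z_2\in\Delta$ and $|z_1-z_2|\le C\delta$, then
\begin{equation}\label{incr}
\big\|1_{\Omega_{z_1}\cap\Omega_{z_2}}(V(z_1)-V(z_2))\big\|_r\le C_r\Lambda^J\delta^{1/2}.
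\end{equation}
\end{Lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-grad}}]
By \eqref{K}, \eqref{phi}, \eqref{dU} and \eqref{ruleI}, the fields $\nabla U$, $\partial_bK$ and $\partial_a\tilde K$ are $O(\delta^{-1/2})$. Hence $y-y^\circ=O(\delta^{1/2})$ and $\phi-\sqrt\eps\,I(y^\circ)=O(1)$. By symmetry, it remains to bound the integral in \eqref{stokes}.

Its integrand has the form $X\phi$, where $X$ is linear in $(\tilde\phi,\tilde\omega)$ with coefficients that are smooth in $U$. Thus $X$ is local and $X=O(\delta^{-1/2})$. The difference $\tilde\phi-\tilde\phi^\circ$ is the integral of a bounded process against $\tilde B^b$ over a time at most $\delta$, so it is $O(1)$. The mirror image of \eqref{omega} gives $\partial_a\tilde\omega=O(\delta^{-1})$, so $\tilde\omega-\tilde\omega^\circ=O(1)$. Therefore $X-X^\circ=O(1)$. Now write
\[
X\phi=(X-X^\circ)\phi+X^\circ\big(\phi-\sqrt\eps\,I(y^\circ)\big)+\sqrt\eps\,X^\circ I(y^\circ).
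\]
The first two terms are $O(\delta^{-1/2})$. After inserting indicators, \eqref{fubini} and \eqref{bdg} show that the integral of the third is $O(\delta^{-1/2})$ too.

For \eqref{incr}, integrate $\nabla V$ along a path of length at most $C\delta$ in $\Delta(z_1)\cup\Delta(z_2)\cup\{t=0\}$.
\end{proof}

The following proposition is the key step.

\begin{Proposition}\label{prop-cons}
For every smooth $f$,
\[
\int_{-b}^a\big(f(U)\phi\big)[a_1,b]\,da_1=\mathcal S_f(\hat U;\sqrt\eps\,W)(z)+\eps\,\mathcal D_f(\hat V)(z)+O(\delta^{1/2}).
\]
\end{Proposition}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-cons}}]
Write $f$ for $f(U)$. Since $(f-f^\circ)I(y-y^\circ)=O(\delta^{1/2})$, formula \eqref{phi} gives
\begin{equation}\label{split}
f\phi=f\phi_0+\sqrt\eps\,f^\circ I(y^\circ)+\sqrt\eps\,\big\{(f-f^\circ)I(y^\circ)+f^\circ I(y-y^\circ)\big\}+O(\delta^{1/2}).
\end{equation}

\emph{Step 1: the first two terms.} Replacing $U$ by $\hat U$ in $f\phi_0$ costs $O(\delta^{1/2})$. For the second term we use \eqref{fubini} with $X=f$, and compare $H(z')$ with
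\[
\hat H(z')=\tfrac12\,1_{\Delta(z)}(z')\,f(\hat U[a',b])\,y(\hat U(z')).
\]
Both are bounded, so the $C\delta$-neighbourhood of the boundary of $\Delta(z)$ contributes $O(\delta^{1/2})$ to $\int(H-\hat H)\,dW$. Away from this neighbourhood, both vanish outside $\Delta(z)$.

For the remaining $z'$, the kernel in \eqref{fubini} has integral $1/2$. So $H-\hat H$ is an integral, against this kernel, of differences of $fy$ at points at distance at most $C\delta$. These points lie in $\Delta(z)$. Each of them has first null coordinate at most $a'-\delta/2$ or lies on $\{t=0\}$. Inserting their indicators therefore preserves $\mathcal G_{a'}$-measurability. By \eqref{incr} and \eqref{bdg}, $\int(H-\hat H)\,dW=O(\delta^{1/2})$. Thus the first two terms of \eqref{split} integrate to $\mathcal S_f(\hat U;\sqrt\eps\,W)+O(\delta^{1/2})$.

\emph{Step 2: expansion of the increments.} Put $\bar B^a=\int_{a-\delta}^aB^{a_1}da_1$, and define $\bar I$ as $I$, with $\bar B^a$ in place of $B^a$. By \eqref{cov},
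\begin{equation}\label{quarter}
|\langle\bar B^a\rangle_t|\le C\delta t,\qquad\langle\bar B^a,B^a\rangle_t=\tfrac14\,t\,\Id .
\end{equation}
We claim that, for every smooth function $\sigma$ of $U$,
\begin{equation}\label{expand}
\sigma-\sigma^\circ=\sqrt\eps\,(D\sigma\,\Xi)^\bullet\,\bar I(Z^\bullet)+O(\delta).
\end{equation}
To prove this, integrate $D\sigma\,\partial_aU$ over $a_1\in[a-\delta,a]$ using \eqref{dU}, with the convention that $\partial_aU$ and $I(Z)$ vanish at negative times. The term $\Xi_0$ contributes $O(\delta)$. Replacing $(D\sigma\,\Xi)[a_1,b]$ by $(D\sigma\,\Xi)^\bullet[a,b]$ changes the integrand by $O(\delta^{1/2})O(\delta^{-1/2})=O(1)$. Finally, uniformly in $a_1$,
\[
I(Z)[a_1,b]-\int_0^{a+b}Z^\bullet[a,s-a]\,dB^{a_1}(s)=O(1).
\]
Indeed, the integrands differ by $O(\delta^{1/2})$ in the sense of \eqref{incr}, and the upper limits differ by at most $\delta$. This proves \eqref{expand}.

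The remainder in \eqref{expand} is adapted to $(\mathcal F_t)$, so \eqref{ruleI} applies to it. Use \eqref{expand} with $\sigma=f$ and $\sigma=y$, and note that $\bar I(Z^\bullet)=O(\delta^{1/2})$, $f^\circ-f^\bullet=O(\delta^{1/2})$ and $I(y^\circ-y^\bullet)=O(1)$. We find that the braces in \eqref{split} equal $\sqrt\eps\,\mathcal Y+O(\delta^{1/2})$, where
\[
\mathcal Y=\big((Df\,\Xi)^\bullet\bar I(Z^\bullet)\big)I(y^\bullet)+f^\bullet\,I\big((Dy\,\Xi)^\bullet\bar I(Z^\bullet)\big).
\]

\emph{Step 3: averaging.} Insert indicators in all shifted factors of $\mathcal Y$. Then $\mathcal Y[a,b]$ is $\mathcal G_{a+\delta/2}$-measurable, and $\|\mathcal Y[a,b]\|_r\le C_r\Lambda^J$. The shifted factors are $\mathcal G_{a-3\delta/2}$-measurable, while $(B^a,\bar B^a)$ is independent of that $\sigma$-field.

Conditionally on $\mathcal G_{a-3\delta/2}$, the second term of $\mathcal Y$ is an iterated It\^o integral and has mean zero. The first is a product of two Wiener integrals. By \eqref{quarter},
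\[
\bar{\mathcal Y}[a,b]:=\E\big(\mathcal Y[a,b]\mid\mathcal G_{a-3\delta/2}\big)
=\frac14\sum_l\int_{-a}^b\big((Df\,\Xi)^\bullet[a,b]\,Z^\bullet_l[a,b']\big)\,y^\bullet_l[a,b']\,db'.
\]
By \eqref{Xi}, \eqref{incr} and $dz=2\,da\,db$, we have $\int_{-b}^a\bar{\mathcal Y}[a_1,b]\,da_1=\mathcal D_f(\hat V)(z)+O(\delta^{1/2})$.

For fixed $s\in[0,2\delta)$, consider the variables $(\mathcal Y-\bar{\mathcal Y})[s+2j\delta,b]$ with $j\in\mathbb Z$ and $s+2j\delta\in[-b,a]$. They are martingale differences, and there are at most $C/\delta$ of them. By Burkholder's inequality their sum has $L^r$ norm at most $C_r\Lambda^J\delta^{-1/2}$. Integrating over $s$ gives $\int_{-b}^a(\mathcal Y-\bar{\mathcal Y})[a_1,b]\,da_1=O(\delta^{1/2})$, which completes the proof.
\end{proof}

\subsection{Removal of the bound and convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-white}}]
Suppose first that $(u_0,v_0)\in\mathcal H^2$. Apply Proposition \ref{prop-cons} to $f_*$, and its mirror image to $\tilde f_*$. Together with $V-\hat V=O(\delta^{1/2})$, this shows that $\hat V$ solves \eqref{sys} up to an error $O(\delta^{1/2})$. Let $J\ge1$ be an exponent valid for these estimates. Fix $\theta\in(\gamma,1/2)$ and choose $\Lambda$ by
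\[
\Lambda^J=\delta^{\theta-1/2}.
\]

Put $\mathsf k(t)=\sup_{t'\le t}\|1_{\Omega_{z'}}(|K|+|\tilde K|)(z')\|_r$. The stochastic integrands in \eqref{sys} are bounded, and the drifts at $z$ are affine in the values of $K,\tilde K$ on $\Delta(z)$. Hence $\mathsf k(t)\le C_r+C\int_0^t\mathsf k(s)\,ds$, and so $\mathsf k\le C_r$ uniformly in $\delta$.

Choose a grid of at most $C\delta^{-8}$ points of $\Delta$ such that every point of $\Delta$ is within $\delta^4$ of a grid point that is not later in time. Suppose that $\Omega_{z_0}$ fails. Take an earliest point of $\Delta$ at which $|K|+|\tilde K|=\Lambda$, and a corresponding grid point $z$. Then $\Omega_z$ holds, and either $(|K|+|\tilde K|)(z)\ge\Lambda/2$ or $\delta^2[V]_{1/2}\ge\Lambda/4$. By \eqref{crude} and Morrey's inequality, $\|[V]_{1/2}\|_r\le C_r\delta^{-3/2}$. Therefore
\[
\mathbb P(\Omega_{z_0}^c)\le C_r\big(\delta^{-8}\Lambda^{-r}+\delta^{r/2}\big)\qquad\text{for every }r .
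\]
So this probability decays faster than any power of $\delta$.

By \eqref{crude}, the moments of all the error terms grow at most polynomially in $1/\delta$. We may thus drop the indicators. We conclude that $\|V(z)-\hat V(z)\|_r\le C_r\delta^\theta$, and that $\hat V$ satisfies the hypothesis of Lemma \ref{lem-stab} with $\mathsf e_r\le C_r\delta^\theta$. By that lemma, $V$ converges as $\delta\to0$ to the unique admissible solution. Moreover, \eqref{crude} and \eqref{apriori} give
\[
\|u^\eps_\delta(z)-u^\eps_\delta(z')\|_r\le C_r\min\big\{\delta^{-1/2}|z-z'|,\ |z-z'|^{1/2}+\delta^\theta\big\}\le C_r|z-z'|^\theta .
\]
Interpolation and Kolmogorov's criterion now yield (ii).

Mollification followed by projection onto $TM$ shows that $\mathcal H^2$ is dense in $\mathcal H^1$. If a sequence of data converges in $\mathcal H^1$, the corresponding solutions satisfy the system for the limiting data up to errors tending to zero uniformly. They also satisfy \eqref{apriori} with $\mathsf e_r=0$ and a common constant. Lemma \ref{lem-stab} and Kolmogorov's criterion give existence and continuous dependence on $\Delta$. By uniqueness, the solutions on different cones are consistent. This proves (i).
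\end{proof}

\section{Large deviation principle}\label{sec-ldp}

A family $(X^\eps)$ in a Polish space satisfies the LDP with good rate function $\mathcal I$ if the sublevel sets of $\mathcal I$ are compact and, for every Borel set $\mathcal B$,
\[
-\inf_{\operatorname{int}\mathcal B}\mathcal I\le\liminf_{\eps\to0}\eps\log\mathbb P(X^\eps\in\mathcal B)\le\limsup_{\eps\to0}\eps\log\mathbb P(X^\eps\in\mathcal B)\le-\inf_{\overline{\mathcal B}}\mathcal I .
\]
We use two general criteria.

\emph{Exponential approximation} \cite[Theorem 4.2.23]{DZ}. Let $(\zeta^\eps)$ satisfy the LDP with good rate function $\mathcal I_0$. Let $\Phi_h$ be continuous maps into a metric space which converge as $h\to0$ to a measurable map $\Phi$, uniformly on each sublevel set of $\mathcal I_0$. Assume that
\begin{equation}\label{expgood}
\lim_{h\to0}\limsup_{\eps\to0}\eps\log\mathbb P\big(\operatorname{dist}(X^\eps,\Phi_h(\zeta^\eps))>\alpha\big)=-\infty\qquad\text{for all }\alpha>0 .
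\end{equation}
Then $(X^\eps)$ satisfies the LDP with good rate function $X\mapsto\inf\{\mathcal I_0(\zeta):\Phi(\zeta)=X\}$.

\emph{Weak convergence} (\cite[Theorem 4.4]{BD}, in the form of \cite[Theorem 3.2]{MSZ}). Let $X^\eps=\mathcal J^\eps(W)$ with $\mathcal J^\eps$ measurable, and let $S_L=\{g:\int_0^T\|g\|^2_{H_\mu}dt\le L\}$ carry the weak topology. Assume that, for every $L$, a map $\mathcal J^0$ is continuous on $S_L$, and that the distance between $\mathcal J^\eps(W+\eps^{-1/2}\int_0^\cdot g_\eps\,ds)$ and $\mathcal J^0(g_\eps)$ tends to zero in probability for all predictable $S_L$-valued $g_\eps$. Then $(X^\eps)$ satisfies the LDP with good rate function $X\mapsto\inf\{\frac12\int_0^T\|g\|^2_{H_\mu}dt:\mathcal J^0(g)=X\}$.

\subsection{Main results}
Recall that $u^{0,g}$ is the solution of the skeleton equation given by Theorem \ref{thm-control}. We put $\inf\emptyset=\infty$.

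\begin{Theorem}\label{ldp-white}
Let $W$ be space-time white noise, assume $\mathbf{(B)}$, and let $0<\gamma<1/2$. The solutions $u^\eps$ of Theorem \ref{thm-white} satisfy the LDP in $\mathcal C^\gamma$ with good rate function
\[
\mathcal I(u)=\inf\Big\{\tfrac12\|g\|^2_{L^2(\R_+\times\R;\R^m)}:\ u=u^{0,g}\Big\}.
\]
\end{Theorem}

For the isotropic noise $Y(u)=\pi_u$, the rate of a map of locally finite energy with the given data is
\[
\mathcal I(u)=\frac12\iint|\mathbf D_t\partial_tu-\mathbf D_x\partial_xu|^2\,dx\,dt .
\]

\begin{Theorem}\label{ldp-sob}
Let $k\ge1$ be an integer, let $T>0$, and assume $\mathbf{(A_k)}$. The solutions of \eqref{sgwe} satisfy the LDP in $\mathcal X^k_T$ with good rate function
\[
\mathcal I(u)=\inf\Big\{\tfrac12\int_0^T\|g(t)\|^2_{H_\mu}dt:\ u=u^{0,g}\Big\}.
\]
\end{Theorem}

\begin{Remark}\label{sharp}
Take $M=\mathbb S^1\subset\mathbb C$, $Y(u)=iu$ and $(u_0,v_0)=(1,0)$. Then $u=e^{i\psi}$, where $\partial_{tt}\psi-\partial_{xx}\psi=\sqrt\eps\,\dot W$. For $t>0$, the stationary Gaussian field $\partial_t\psi(t,\cdot)$ has spectral measure $\eps\big(\int_0^t\cos^2(s\xi)\,ds\big)\mu(d\xi)$, which is comparable to $\mu$. So it lies in $H^{k-1}_{\rm loc}$ only if \eqref{mu} holds. For white noise, $\psi(z)=\frac12\sqrt\eps\,W(\Delta(z))$ is a smoothly time-changed Brownian motion along each characteristic, so $u\notin C^{1/2}_{\rm loc}$.
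\end{Remark}

\subsection{Proof of Theorem \ref{ldp-white}}
We first work on a cone $\Delta$ as in Section \ref{sec-white}. From \eqref{sys}, keep the components $u,F$ of the first equation and the component $E$ of the second. Delete the terms $\eps\mathcal D$ and $\eps\tilde{\mathcal D}$, and write $\zeta$ for $\sqrt\eps\,W$. What remains is a closed system
\begin{equation}\label{reduced}
U=\mathbf S(U;\zeta).
\end{equation}
We cut off its coefficients away from $M\times O(n)^2$, so that they are bounded and Lipschitz. We treat two cases together.

\begin{itemize}
\item[(a)] $\zeta=\sqrt\eps\,W$ with $\eps\le1/2$, $U$ comes from Theorem \ref{thm-white}, and $\|\cdot\|=\|\cdot\|_{1/\eps}$. By \eqref{apriori} with $r=1/\eps$ we have $\|K\|+\|\tilde K\|\le C$. So \eqref{reduced} holds up to an error of norm at most $C\eps$.
\item[(b)] $\zeta=g\,dz$ with $\|g\|^2_{L^2}\le L$, $U$ consists of $u^{0,g}$ and its transports \eqref{frames}, $\|\cdot\|=|\cdot|$, and $\eps=0$. The transports exist on every characteristic, because $P^*,Q^*\in L^2_{\rm loc}$. By \eqref{gauge} and Fubini's theorem, \eqref{reduced} holds exactly.
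\end{itemize}
By \eqref{bdg} in case (a), and by the Cauchy--Schwarz inequality in case (b),
\begin{equation}\label{unif}
\Big\|\int H\,\zeta(dz)\Big\|^2\le C\int\|H\|^2dz,
\end{equation}
with $C$ independent of $\eps$ and $g$.

\emph{Step 1: modulus of continuity.} Let $1/h\in\mathbb N$. Let $\varpi(s)$ be the supremum of $\|U(z)-U(z')\|^2$ over $z,z'\in\Delta$ with $|z-z'|\le2h$ and $t,t'\le s$. Compare the right sides of \eqref{reduced} at $z$ and at $z'$. The domains of integration differ by sets of measure at most $Ch$. On their common part, the integrands differ only through an increment of $U$ over a distance at most $2h$. Since $p_0,q_0\in L^2_{\rm loc}$, the Cauchy--Schwarz inequality and \eqref{unif} give
\[
\varpi(t)\le C(h+\eps^2)+C\int_0^t\varpi(s)\,ds .
\]
Hence $\varpi\le C(h+\eps^2)$.

\emph{Step 2: an Euler scheme.} Consider the lattice $a,b\in h\mathbb Z$. Let $\ell_h(z)$ be obtained by rounding both null coordinates of $z$ down. If the resulting point has negative time, increase its first null coordinate by $h$, which places it on $\{t=0\}$. At the lattice points of $\Delta$, define recursively in time
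\[
U^h=\mathbf S(U^h\circ\ell_h;\zeta).
\]
Each $U^h(z)$ is a continuous function of the masses that $\zeta$ gives to the finitely many lattice cells, or half-cells, in $\Delta(z)$. In particular, in case (a) the integrands are adapted. By Step 1, \eqref{unif} and the Gronwall Lemma,
\begin{equation}\label{euler}
\|U(z)-U^h(z)\|\le C(h^{1/2}+\eps)\qquad\text{at all lattice points of }\Delta .
\end{equation}
Let $\Phi_h(\zeta)\in C(\Delta;\R^n)$ be the piecewise affine interpolation of the first component of $U^h$.

\emph{Step 3: the LDP in $C(\Delta)$.} Identify $\zeta$ with the continuous function $z\mapsto\zeta(\Delta(z))$. Cell masses are finite linear combinations of its values, so $\Phi_h$ is continuous. By Schilder's theorem for Gaussian measures, $\sqrt\eps\,W$ satisfies the LDP, with rate $\frac12\|g\|^2_{L^2(\Delta)}$ at $\zeta=g\,dz$ and $+\infty$ elsewhere.

In case (b), Step 1 and \eqref{euler} give $\sup_\Delta|\Phi_h(g\,dz)-u^{0,g}|\le C_Lh^{1/2}$.

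In case (a), we apply Kolmogorov's criterion to \eqref{apriori}. Its constant stays bounded as the exponent tends to infinity, so for small $\eps$
\begin{equation}\label{holder}
\big\|[u^\eps]_\gamma\big\|_{1/\eps}\le C_\gamma .
\end{equation}
There are at most $Ch^{-2}$ lattice points. Hence
\[
\Big\|\sup_\Delta|u^\eps-\Phi_h(\sqrt\eps\,W)|\Big\|_{1/\eps}\le C(Ch^{-2})^\eps(h^{1/2}+\eps)+Ch^\gamma .
\]
By Chebyshev's inequality, the upper limit in \eqref{expgood} is at most $\log(Ch^\gamma/\alpha)$. So \eqref{expgood} holds, and $u^\eps$ satisfies the LDP in $C(\Delta)$ with good rate function
\[
\mathcal I_\Delta(u)=\inf\big\{\tfrac12\|g\|^2_{L^2(\Delta)}:u=u^{0,g}\text{ on }\Delta\big\}.
\]

\emph{Step 4: conclusion.} For $\gamma'\in(\gamma,1/2)$, \eqref{holder} gives $\mathbb P([u^\eps]_{\gamma'}>R)\le(C_{\gamma'}/R)^{1/\eps}$ for small $\eps$. So the family is exponentially tight in the norm of $C^\gamma(\Delta)$. An exponentially tight family which satisfies the LDP in a coarser Hausdorff topology satisfies it in the finer one \cite[Corollary 4.2.6]{DZ}. By the Dawson--G\"artner theorem on projective limits \cite[Theorem 4.6.1]{DZ}, the LDP holds in $\mathcal C^\gamma$ with good rate function $\sup_\Delta\mathcal I_\Delta$.

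Clearly $\sup_\Delta\mathcal I_\Delta\le\mathcal I$. If the supremum is finite at $u$, then on every cone the optimal control is
\[
g_u=Y(u)^+\big(\partial_{tt}u-\partial_{xx}u-A_u(p,q)\big),
\]
where $Y^+$ is the Moore--Penrose inverse. This control does not depend on the cone. Thus $\frac12\|g_u\|^2_{L^2}=\sup_\Delta\mathcal I_\Delta(u)$, and $u=u^{0,g_u}$ by Theorem \ref{thm-control}. Hence $\sup_\Delta\mathcal I_\Delta=\mathcal I$. \qed

\subsection{Proof of Theorem \ref{ldp-sob}}
By Theorem \ref{thm-control}, the solution of \eqref{sgwe} is a measurable function $\mathcal J^\eps(W)$ of the noise. By Girsanov's theorem and pathwise uniqueness, $\mathcal J^\eps(W+\eps^{-1/2}\int_0^\cdot g\,ds)=u^{\eps,g}$. The weak convergence criterion therefore reduces the theorem to two statements.

\smallskip
\noindent\textbf{Statement 1.} If $g_i\to g$ weakly in $S_L$, then $u^{0,g_i}\to u^{0,g}$ in $\mathcal X^k_T$.

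\noindent\textbf{Statement 2.} If $g_\eps$ are predictable and $S_L$-valued, then $u^{\eps,g_\eps}-u^{0,g_\eps}\to0$ in probability in $\mathcal X^k_T$.
\smallskip

Both statements are local in space, so we may consider the localised problem of Section \ref{sec-skel}. By \eqref{u}, convergence of $\bP$ in $|\cdot|_{k,T}$ implies convergence of $u$ in $\mathcal X^k_T$. We take $R$ so large that the truncation does not affect skeleton solutions with controls in $S_L$.

\begin{proof}[\textbf{Proof of Statement 1}]
Let $G$ be the diffusion coefficient evaluated on $u^{0,g}$. The pair $\bP^{0,g}$ solves the system with control $g_i$ up to the extra term
\[
\mathbf e_i(t,x)=\int_0^t\big(G(g-g_i)\big)(s,x\mp s)\,ds .
\]
For $j<k$ and $t'\le t$, \eqref{basis} gives
\[
|\partial_x^j\mathbf e_i(t,x)-\partial_x^j\mathbf e_i(t',x)|^2\le C\|g-g_i\|^2_{L^2(0,T;H_\mu)}\int_{t'}^t\sum_{j'<k}|\partial_x^{j'}G(s,x\mp s)|^2ds .
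\]
The last integral, taken over $[0,T]$, is an integrable function of $x$. So for almost every $x$ the functions $\partial_x^j\mathbf e_i(\cdot,x)$ are equicontinuous, and each of their values is a bounded linear functional of $g-g_i$. They therefore tend to zero uniformly on $[0,T]$. By dominated convergence $|\mathbf e_i|_{k,T}\to0$, and \eqref{stab} gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Statement 2}]
The adapted pair $\bP^{0,g_\eps}$ solves the truncated system with parameters $(\eps,g_\eps)$ up to the extra term
\[
\mathbf e(t,x)=-\sqrt\eps\int_0^t(G\,dW)(s,x\mp s),
\]
where $G$ is now evaluated on $u^{0,g_\eps}$. By Doob's inequality and \eqref{basis}, $\E|\mathbf e|^2_{k,T}\le C\eps$. Hence \eqref{stab} gives, for every $\alpha>0$,
\[
\mathbb P\big(|\bP^{\eps,g_\eps}-\bP^{0,g_\eps}|_{k,T}>\alpha\big)\le\mathbb P(\tau_R<T)+C_{R,L}\,\eps\,\alpha^{-2}.
\]
Let $\eps\to0$ and then $R\to\infty$, using \eqref{nonexp}. This proves Statement 2 and completes the proof of Theorem \ref{ldp-sob}.
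\end{proof}

\end{document}
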